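\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\mcr}{\mathscr R}
\newcommand{\mcl}{\mathscr L}
\newcommand{\mcx}{\mathscr X}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Location and order of metal artifacts]{Exact location and order of metal artifacts in X-ray tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filtered back-projection of polychromatic X-ray data produces streaks near metal objects. Palacios, Uhlmann and Wang showed that, for convex objects of positive curvature and a truncated model, the streaks are conormal of order at most $-2$. We treat the full Beer law for regions of any shape whose smooth boundary has finite type, which includes all real analytic boundaries. A line carries a streak if and only if it is tangent to the boundary at least twice or at a zero of the curvature. Each streak is conormal, and we compute its exact order and principal symbol for any number of tangencies of any order. For general smooth boundaries we decide which lines carry streaks, except for one configuration involving three contacts of infinite order. We also find all smooth regions that produce no streak.
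\end{abstract}

\maketitle

\section{Introduction}

A computed tomography (CT) scanner records the attenuation of X-rays along the lines in a planar slice of an object. For a beam of a single energy, the data are the Radon transform of the attenuation coefficient $f$,
\[
\mcr f(s,\phi)=\int_{\{p\,:\,p\cdot\theta=s\}}f,\qquad \theta=(\cos\phi,\sin\phi).
\]
One recovers $f$ with the filtered back-projection
\[
B=\frac1{4\pi}\mcr^*|D_s|,\qquad \mcr^*g(p)=\int_{-\pi}^{\pi}g(p\cdot\theta,\phi)\,d\phi .
\]
Real beams contain many energies, and the attenuation of a metal depends strongly on the energy. The data are then nonlinear in the attenuation, and the reconstructed image shows streaks along certain lines.

We use the following model. The spectrum of the beam is a probability measure $\eta$ on an interval of energies. Let $\mcx$ be the Banach space of bounded real Borel functions of the energy $E$, and let $D\subset\R^2$ be the metal region. The attenuation coefficient is
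\[
f_E=f_0+\mu(\cdot,E),\qquad \mu=\beta+\alpha\chi_D,\qquad \alpha,\beta\in C_0^\infty(\R^2;\mcx),
\]
where $f_0$ is bounded, compactly supported and independent of $E$. Beer's law gives the data $\mcr f_0+P_{MA}$ and the image $f_0+f_{MA}$, where
\begin{equation}\label{model}
P_{MA}=F(\mcr\mu),\qquad F(v)=-\ln\int e^{-v(E)}\,d\eta(E),\qquad f_{MA}=BP_{MA}.
\end{equation}
If $\eta$ is uniform on an interval centered at $E_0$, $\beta=0$ and $\alpha=\alpha_0(E-E_0)$ on $D$, this is the model of Park, Choi and Seo \cite{PCS}. For smooth boundaries, \eqref{model} also contains the two-material model used by Katsevich \cite{Kat}.

After an early semi-heuristic discussion by Palamodov \cite{Pal}, the streaks were described through wave front sets in \cite{PCS}. Palacios, Uhlmann and Wang \cite[Theorem 4.7]{PUW} considered disjoint strictly convex bodies and replaced $F$ by a polynomial. They proved that, away from $\p D$, the artifact is conormal of order $-2$ to the common tangents. At the end of their Section 3 they left open whether every common tangent really carries a streak when a line touches more than two bodies or higher order terms are kept. They also left aside smooth boundaries that contain a segment.

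Wang and Zou \cite{WZ} allowed a smooth nonlinearity and simple inflection points, with each line tangent at one inflection point or at no more than two ordinary points. They proved conormal regularity based on $H^{-1/2}$ and studied the singularities created at inflections, but did not determine the order of the streaks. Wang \cite{Wa} showed that, for two bodies of positive curvature, a polynomial nonlinearity always produces streaks and is determined by them. Katsevich \cite{Kat} treated the untruncated law and computed the leading singularity along a nondegenerate double tangent. He excludes lines with three tangencies, and at a zero of the curvature he obtains an upper bound for the wave front set. Other transforms are studied in \cite{Ch1,Ch2,WK}. The papers \cite{PUW,Kat} also allow corners, which we do not consider.

Our aim is to remove the restrictions on the number and order of the tangencies and to prove matching lower bounds. Suppose that a line $L$ is tangent to $\p D$ at $n$ points, with finite orders of contact $m_1\ge\dots\ge m_n\ge2$. Under a monotonicity assumption on $E\mapsto\alpha(p,E)$, which holds in the model of \cite{PCS,PUW} when $\alpha_0\neq0$, we show that $L$ carries a streak if and only if $n\ge2$ or $m_1\ge3$. The streak is conormal of order exactly
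\begin{equation}\label{order}
-1-d(L),\qquad d(L)=\min\Big\{\frac1{m_1}+\frac1{m_2},\ \frac3{m_1-1}\Big\},
\end{equation}
where the first entry is omitted if $n=1$. See Theorems \ref{main0} and \ref{main1}. In particular, the streaks of different pairs of bodies never cancel, which answers the question of \cite{PUW}. A simple inflection gives the order $-5/2$. The single convex body $x^6+y^6<1$ has four streaks of order $-8/5$, stronger than those between two discs. Contacts of infinite order, including segments, are treated in Theorem \ref{main2}. It leaves undecided only the lines with three contacts of infinite order at which $D$ lies on alternate sides. Corollary \ref{free} characterizes the smooth regions without streaks, with no exception.

The main tool is a representation of the streak as an integral over the chords of $\p D$, in which the nonlinearity enters to leading order only through a weight given by $F''$. Writing a nonlinear function of chord lengths as an integral over pairs of boundary points is in the spirit of the Pleijel identity \cite{Am}. Our derivation inverts a transport operator away from its characteristic set, as in velocity averaging \cite{GLPS}. To prove conormality we use tangent vector fields and the chain rule, a method of Melrose and Ritter \cite{MR} that was brought to this problem in \cite{WZ}.

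Section \ref{pre} contains the assumptions and a local form of the data. The chord representation is proved in Section \ref{secnon}. Section \ref{secfin} deals with boundaries of finite type and Section \ref{secinf} with general smooth boundaries. Appendix \ref{app} lists our conventions and the standard facts that we use.

\section{Preliminaries}\label{pre}

Throughout the paper we assume that
\begin{equation}\tag{A1}
D\text{ is a nonempty bounded open set with smooth boundary }\Sigma .
\end{equation}
Thus $\Sigma$ is a finite union of disjoint smooth simple closed curves, and $D$ lies locally on one side of it. For the lower bounds we also assume that
\begin{equation}\tag{A2}
\begin{gathered}
\eta\text{ is not a point mass, and the functions }\alpha(p,\cdot),\ p\in\Sigma,\\
\text{are all strictly increasing or all strictly decreasing.}
\end{gathered}
\end{equation}
The candidates for streaks are the lines in
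\[
\mcl=\{L:\ L\text{ is tangent to }\Sigma\text{ at two or more points, or at a zero of the curvature}\}.
\]
We write $N^*\mcl$ for the union of their conormal bundles.

The function $F:\mcx\to\R$ is smooth, and each of its derivatives is bounded on bounded sets. Assumption (A2) is used only through the next lemma.

\begin{lemma}\label{cov}
Assume (A2). For every bounded subset of $\mcx$ there is $c>0$ such that $F''(v)[\alpha(p),\alpha(q)]\le-c$ for all $v$ in this set and all $p,q\in\Sigma$.
\end{lemma}
\begin{proof}
Let $\eta_v$ be the probability measure proportional to $e^{-v}\eta$. Then
\[
F''(v)[v_1,v_2]=-\frac12\iint\big(v_1(E)-v_1(E')\big)\big(v_2(E)-v_2(E')\big)\,d\eta_v(E)\,d\eta_v(E').
\]
For $v_1=\alpha(p)$ and $v_2=\alpha(q)$ the integrand is positive when $E\ne E'$. We have $\eta_v\ge e^{-2\|v\|}\eta$, and the integral against $\eta\otimes\eta$ is a positive continuous function on $\Sigma\times\Sigma$.
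\end{proof}

Fix a line $L$ and choose Euclidean coordinates in which $L=\{y=0\}$. We label the nearby lines $L_z=\{y=b+ax\}$ by $z=(a,b)$, and put $\jp a=(1+a^2)^{1/2}$. We regard data as functions on the space of unoriented lines. In the definition of $B$, substitute $\theta=(-a,1)/\jp a$ and $s=b/\jp a$, and write the frequency dual to $s$ as $\jp a\xi$. For $g$ compactly supported in this chart we get
\begin{equation}\label{fio}
Bg(x,y)=\frac1{4\pi^2}\iint e^{i\xi(y-b-ax)}|\xi|\,\jp a^{-1}g(z)\,dz\,d\xi .
\end{equation}
Up to a smoothing operator, this is an elliptic Fourier integral operator associated with the injective canonical transformation
\[
\mathscr C:\ \big(z,\xi(x,1)\big)\longmapsto\big((x,b+ax),\xi(-a,1)\big).
\]
Hence $\WF(Bg)=\mathscr C(\WF(g))$ for compactly supported data. Covectors over a line are sent to the conormal bundle of that line, and those with no $db$ component have no image.

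Let $\psi(z)$ be a cut-off with small support, equal to $1$ near $0$, and set
\[
u=\psi\,\jp a^{-1}P_{MA}.
\]
Then $f_{MA}-B(\psi P_{MA})$ has no wave front set on $N^*L$, and
\begin{gather}
B(\psi P_{MA})(x,y)=\frac1{4\pi^2}\int e^{iy\xi}|\xi|\,\hat u(x\xi,\xi)\,d\xi,\label{slice}\\
\big((x,0),(0,\xi)\big)\in\WF(f_{MA})\iff\big(0,\xi(x,1)\big)\in\WF(u).\label{corr}
\end{gather}

We now describe $u$. Let $K$ be the compact set of those $t$ for which $L$ is tangent to $\Sigma$ at $(t,0)$. By the implicit function theorem, $K$ has arbitrarily small neighborhoods $T$, each a finite union of disjoint compact intervals, such that the part of $\Sigma$ in a box $T\times(-\delta_0,\delta_0)$ is the graph of a smooth function $h$ on $T$. Put $\iota(t)=1$ if $D$ lies above the graph at $t$, and $\iota(t)=-1$ otherwise. With $H$ the Heaviside function, $\chi_D=\frac{1-\iota}2+\iota H(y-h(x))$ in the box, off the graph. Take $\rho\in C_0^\infty(T^\circ)$ equal to $1$ near $K$. Over $\supp(1-\rho)$ the line $L$ is transversal to $\Sigma$. So, almost everywhere near $z=0$,
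\begin{equation}\label{local}
\mcr\mu(L_z)=g_0(z)+\int_T\sigma(t,z)H(\ell_t(z))\,dt,
\end{equation}
where $g_0$ is smooth and
\[
\ell_t(z)=b+at-h(t),\qquad \sigma(t,z)=\jp a\,\rho(t)\iota(t)\,\alpha(t,b+at)\in\mcx .
\]

Suppose that $V$ is a smooth vector field in $z$, that $\Xi(t,z)$ is smooth, and that $(V+\Xi\p_t)\ell_t$ is a smooth multiple of $\ell_t$. Then $(V+\Xi\p_t)H(\ell_t)=0$, and integration by parts gives
\begin{equation}\label{comm}
V\int\sigma H(\ell_t)\,dt=\int\big(V\sigma+\p_t(\Xi\sigma)\big)H(\ell_t)\,dt .
\end{equation}
We use this only when every line meets the graph in finitely many points. Both integrals are then continuous in $z$. So the derivative along the flow of $V$ is a classical one, and the chain rule applies. A first consequence is the known upper bound for the wave front set, compare \cite{PCS,Kat}.

\begin{lemma}\label{upper}
$\WF(f_{MA})\subset N^*\Sigma\cup N^*\mcl$.
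\end{lemma}
\begin{proof}
Let $L\notin\mcl$. If $K$ is empty, $u$ is smooth. Otherwise $K=\{x_1\}$ and $h''(x_1)\ne0$. Let $t_1(a)$ solve $h'(t_1)=a$, and take $V=\p_a-t_1(a)\p_b$ and $\Xi=(t-t_1)/(h'(t)-a)$. Then $(V+\Xi\p_t)\ell_t=0$, so $V^ku$ is bounded for every $k$. Therefore $\WF(u)$ lies in the characteristic set of $V$, which over $z=0$ consists of the multiples of $(x_1,1)$. Now use \eqref{corr}.
\end{proof}

We say that $L\in\mcl$ has \emph{finite type} if all its contacts with $\Sigma$ have finite order. Then $K=\{x_1,\dots,x_n\}$ and
\[
h(t)=c_i(t-x_i)^{m_i}+O(|t-x_i|^{m_i+1}),\qquad c_i\ne0,
\]
where we number the points so that $m_1\ge\dots\ge m_n\ge2$. In this case we take $T=\bigcup T_i$, with $T_i$ a short interval around $x_i$, and we put
\begin{equation}\label{Wij}
W_{ij}=\iota(x_i)\iota(x_j)\,F''(\mcr\mu(L))\big[\alpha(x_i,0),\alpha(x_j,0)\big].
\end{equation}
Here, as in the definition of $\sigma$, $\alpha(x,y)\in\mcx$ is the value of $\alpha$ at the point $(x,y)$. Under (A2), none of the $W_{ij}$ vanishes.

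\section{Analysis of the nonlinear effects through chords}\label{secnon}

In this section $L$ is any tangent line. For $t\ne t'$ in $T$, let $Z=Z(t,t')$ be the solution of $\ell_t(Z)=\ell_{t'}(Z)=0$. Thus $L_Z$ is the chord through $(t,h(t))$ and $(t',h(t'))$. We set
\[
d\nu=|t-t'|\,dt\,dt',\qquad \Omega=\{\zeta=\xi(x,1):\ x\notin T,\ \xi\ne0\},\qquad U_\la(\zeta)=\la^2\hat u(\la\zeta).
\]
For $\varphi\in C_0^\infty(\Omega)$ and $t,t'\in T$, define the Schwartz function
\begin{equation}\label{w}
w_{tt'}(z)=\int\frac{e^{-iz\cdot\zeta}\,\varphi(\zeta)}{2\xi^2(x-t)(x-t')}\,d\zeta .
\end{equation}
Whenever $\varphi$ occurs in an estimate below, the constant is bounded by a multiple of some $C^k$ norm of $\varphi$, as long as $\supp\varphi$ stays in a fixed compact subset of $\Omega$.

\begin{prop}\label{chord}
There is $W\in L^\infty(T\times T)$ such that, for $\varphi\in C_0^\infty(\Omega)$ and $\la\ge1$,
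\begin{equation}\label{eqchord}
\Big|\int U_\la\varphi\,d\zeta-\iint W(t,t')\,w_{tt'}(\la Z)\,d\nu\Big|\le\frac C\la\iint\jp{\la Z}^{-3}d\nu+\frac C{\la^2}.
\end{equation}
It has the following properties almost everywhere.
\begin{enumerate}
\item Under (A2) there is $c>0$ such that $-\iota(t)\iota(t')W(t,t')\ge c$ when $\rho(t)=\rho(t')=1$ and $|Z|\le c$.
\item If $L$ has finite type, then on $T_i\times T_j$,
\[
|W(t,t')-W_{ij}|\le C\big(|t-x_i|+|t'-x_j|+|Z|^{1/m_1}\big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
For $\chi\in L^1(T)$ put $g(z,\chi)=g_0(z)+\int\sigma(t,z)\chi(t)\,dt$ and $\Phi(z,\chi)=\psi\jp a^{-1}F(g)$. The first two derivatives of $\Phi$ in $\chi$ have the kernels
\[
\Phi_t=\psi\jp a^{-1}F'(g)[\sigma(t,z)],\qquad \Phi_{tt'}=\psi\jp a^{-1}F''(g)[\sigma(t,z),\sigma(t',z)] .
\]
Note that $\Phi_{tt'}=\Phi_{t't}$. All $z$-derivatives of $\Phi$, $\Phi_t$ and $\Phi_{tt'}$ at fixed $\chi$ are bounded, uniformly in $t,t'$ and in $0\le\chi\le1$.

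Let $H_\eps$ be smooth and nondecreasing, with $H_\eps=H$ outside $[-\eps,\eps]$. For a function $\Psi(z,\chi)$, let $[\Psi](z)$ be its value at $\chi(t)=H_\eps(\ell_t(z))$. Derivatives inside the brackets are taken at fixed $\chi$. By \eqref{local}, $u_\eps=[\Phi]$ tends to $u$ in $L^1$. We write
\[
\delta_t=H_\eps'(\ell_t),\qquad X_t=\p_a-t\p_b,\qquad e_\zeta=e^{-iz\cdot\zeta}.
\]
Since $\p_b\ell_t=1$ and $X_t\ell_{t'}=t'-t$, we have $X_t\delta_t=0$, and integration by parts gives
\begin{align*}
i\xi\int e_\zeta[\Psi]\,dz&=\int e_\zeta[\p_b\Psi]\,dz+\iint e_\zeta[\Psi_t]\,\delta_t\,dz\,dt,\\
i\xi(x-t)\int e_\zeta[\Psi]\,\delta_t\,dz&=\int e_\zeta[X_t\Psi]\,\delta_t\,dz+\iint e_\zeta[\Psi_{t'}]\,(t'-t)\,\delta_t\delta_{t'}\,dz\,dt'.
\end{align*}
Here a subscript on $\Psi$ again denotes the kernel of the derivative in $\chi$. Apply the first identity four times, starting from $\Psi=\Phi$. Then apply the second four times to each term that contains one factor $\delta_t$. The integral of $\delta_t$ over $\supp\psi$ is bounded independently of $\eps$. Hence, uniformly in $\eps$ and for $x$ in compact sets disjoint from $T$,
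\[
\hat u_\eps(\zeta)=\iiint e_\zeta[A_t\Phi_{tt'}]\,(t'-t)\,\delta_t\delta_{t'}\,dz\,dt\,dt'+O(|\xi|^{-4}),
\]
where
\[
A_t=\sum_{j,k=0}^3(i\xi)^{-2-j-k}(x-t)^{-1-k}X_t^k\p_b^j .
\]

The map $z\mapsto(\ell_t,\ell_{t'})$ has Jacobian $|t-t'|$. So $dp_\eps=|t-t'|\delta_t\delta_{t'}\,dz$ is a probability measure, whose support shrinks to $Z(t,t')$ as $\eps\to0$. Symmetrizing in $t$ and $t'$, we obtain
\begin{equation}\label{sym}
\hat u_\eps(\zeta)=\iint\Big(\int e_\zeta[Q_{tt'}\Phi_{tt'}]\,dp_\eps\Big)d\nu+O(|\xi|^{-4}),\qquad Q_{tt'}=\frac{A_t-A_{t'}}{2(t'-t)} .
\end{equation}
The coefficients of $Q_{tt'}$ are smooth on $T\times T\times\Omega$, including at $t=t'$. The term $j=k=0$ is multiplication by $(2\xi^2(x-t)(x-t'))^{-1}$, and the other terms are homogeneous in $\zeta$ of degree at most $-3$.

Replace $\zeta$ by $\la\zeta$ in \eqref{sym}, multiply by $\la^2\varphi(\zeta)$, and integrate in $\zeta$ first. The result is
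\[
\iint\Big(\int\Big([\Phi_{tt'}](z)\,w_{tt'}(\la z)+O\big(\la^{-1}\jp{\la z}^{-3}\big)\Big)dp_\eps\Big)d\nu+O(\la^{-2}).
\]
The functions $W_\eps(t,t')=\int[\Phi_{tt'}]\,dp_\eps$ are uniformly bounded. Let $W$ be their weak-$*$ limit along some sequence $\eps\to0$. By dominated convergence, replacing $\la z$ by $\la Z$ in the last display makes an error that tends to $0$ with $\eps$. This proves \eqref{eqchord}.

By Fatou's lemma it is enough to check (1) and (2) for the limit points of $W_\eps(t,t')$ at fixed $t\ne t'$. On $\supp p_\eps$ the points $(t,b+at)$ and $(t',b+at')$ are within $\eps$ of $\Sigma$, so (1) follows from Lemma \ref{cov}. If $L$ has finite type, then
\[
\big\|[g](z)-\mcr\mu(L)\big\|\le C|z|+C\big|\{t\in T:|h(t)|\le C|z|+\eps\}\big|\le C(|z|+\eps)^{1/m_1},
\]
and (2) follows from the formula for $\Phi_{tt'}$.
\end{proof}

\section{Metal regions with boundaries of finite type}\label{secfin}

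Let $L\in\mcl$ have finite type. We first show that $\hat u$ is a symbol away from the directions $(x_i,1)$, without regard to its order. We then find its leading term in a weak sense from Proposition \ref{chord}, and combine the two statements by interpolation.

Put $g_i(z)=\int_{T_i}\sigma H(\ell_t)\,dt$. In the next lemma we translate $x$ so that $x_i=0$, which amounts to replacing $b$ by $b+ax_i$.

\begin{lemma}\label{field}
Let $x_i=0$ and $m=m_i$, and let $T_i$ be short enough. The following hold for small $z\ne0$.
\begin{enumerate}
\item For each $\delta>0$, $\|\p^\gamma g_i(z)\|\le C_{\gamma,\delta}|z|^{-|\gamma|}$ near the vertex of the cone $|b|\ge\delta|a|$.
\item On $a\ne0$ there is a vector field $V_i=a\p_a+(e_0(a)+e_1(a)b)\p_b$ such that, for all $k\geq0$,
\[
|(a\p_a)^ke_0|\le C_k|a|^{m/(m-1)},\qquad |(a\p_a)^ke_1|\le C_k,\qquad \|V_i^kg_i\|\le C_k .
\]
\item If $L_z$ is tangent to the graph over $T_i$, then $a\ne0$ and $|b|\le C|a|^{m/(m-1)}$. There is only one point of tangency over $T_i$, and the contact has order two.
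\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $z=r^m(a',b')$, with $(a',b')$ in a compact subset of $\{b'\ne0\}$. The zeros of $t\mapsto\ell_t(z)$ in $T_i$ are $O(r)$. They have the form $t=r\tau$, where $r^{-m}h(r\tau)=b'+ra'\tau$. At $r=0$ this equation is $c_i\tau^m=b'$, whose roots are simple. So the zeros are smooth in $(r,a',b')$ up to $r=0$, and so is $g_i(r^ma',r^mb')$.

(2) Treat the two signs of $a$ separately. Write $a=\pm r^{m-1}$ and $h_a(t)=h(t)-at$, so that $\ell_t=b-h_a(t)$. Use polar coordinates $(t,r)=R(\cos\vartheta,\sin\vartheta)$, $0\le\vartheta\le\pi$. Call a function \emph{regular} if it is smooth in $(R,\vartheta,b)$ up to the boundary, for small $R$. The vector fields $R\p_t$ and $a\p_a=(m-1)^{-1}r\p_r$ preserve regular functions.

We have $h_a'=R^{m-1}\Theta$, where $\Theta$ is regular and
\[
\Theta|_{R=0}=mc_i\cos^{m-1}\vartheta\mp\sin^{m-1}\vartheta .
\]
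This function has at most two zeros. They are simple and lie in $(0,\pi)$. For small $R$, therefore, $\Theta$ vanishes only on at most two curves $t=t_k=r\tau_k(r)$, and it vanishes simply there. The $\tau_k$ are smooth up to $r=0$, and the $\tau_k(0)$ are the real roots of $mc_i\tau^{m-1}=\pm1$. For the critical values $b_k=h_a(t_k)$, the quotients $r^{-m}b_k$ are smooth in $r$, and their values at $r=0$ are the distinct numbers $\mp(1-1/m)\tau_k(0)$.

Choose $e_0,e_1$ so that
\[
e_0+e_1b_k=-at_k\quad\text{for each }k.
\]
We take $e_1=0$ if there are fewer than two curves, and also $e_0=0$ if there is none. Then $r^{-m}e_0$ and $e_1$ are smooth in $r$, which gives the first two bounds. The function $R^{-m}(e_0+e_1h_a+at)$ is regular and vanishes where $\Theta$ does. Hence
\[
\Xi=\frac{e_0+e_1h_a+at}{h_a'}
\]
is $R$ times a regular function. By construction $(V_i+\Xi\p_t)\ell_t=e_1\ell_t$, so \eqref{comm} applies. The operator $\sigma\mapsto V_i\sigma+\p_t(\Xi\sigma)$ preserves regularity and does not enlarge the support in $t$. Regular functions are bounded, so every $V_i^kg_i$ is bounded.

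(3) For $a=0$ the only tangent is $L$. For $a\ne0$ the tangents are given by $b=b_k$. These values are distinct, and $h''(t_k)\ne0$.
\end{proof}

\begin{lemma}\label{symbol}
Let $I\subset\R\setminus K$ be compact. If $\supp\psi$ is small enough, then
\[
|\p^\gamma\hat u(\zeta)|\le C_\gamma|\zeta|^{-2-|\gamma|}\qquad\text{for }\zeta=\xi(x,1),\ x\in I,\ |\xi|\ge1 .
\]
\end{lemma}
\begin{proof}
In the original coordinates,
\[
V_i(b+ax)=a(x-x_i)+e_0(a)+e_1(a)(b+ax_i).
\]
Choose $\delta$ so small that the cones $\{|b+ax_i|\le2\delta|a|\}$ meet only at $0$, and that in the $i$-th cone $|V_i(b+ax)|\ge c|a|$ for $x\in I$ and small $z$.

Take a dyadic partition of unity $\sum_r\psi_0(z/r)=1$ on $z\ne0$, with $\psi_0$ supported in an annulus, and put $u_r(z)=\psi_0(z)u(rz)$. Split $u_r$ by a fixed conic partition of unity into one piece in each cone and one piece on which $|b+ax_i|\ge\delta|a|$ for all $i$. By Lemma \ref{field}(1), the last piece is bounded in $C_0^\infty$ uniformly in $r$. On the support of the $i$-th piece, the rescaled field $V_i$ has coefficients bounded in $C^\infty$. All its powers applied to that piece are uniformly bounded. This follows from the chain rule, Lemma \ref{field}(2) for $g_i$, and Lemma \ref{field}(1) for the other $g_j$. Repeated integration by parts along $V_i$ therefore gives
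\[
|\p^\gamma\hat u_r(\zeta)|\le C_{\gamma,N}\jp\zeta^{-N}\qquad(x\in I)
\]
for all $N$, uniformly in $r$. The lemma follows by summing $\hat u(\zeta)=\sum_rr^2\hat u_r(r\zeta)$.
\end{proof}

Two model integrals enter the principal symbol. Chords that join two different contacts lead to the Fourier transform of the image of Lebesgue measure under $s\mapsto s^m$. For $\xi\ne0$ it equals
\[
G_m(\xi)=\int_\R e^{-i\xi s^m}ds=2\,\Gamma\big(1+\tfrac1m\big)\cdot
\begin{cases}(i\xi)^{-1/m},&m\text{ even},\\ \cos\frac\pi{2m}\,|\xi|^{-1/m},&m\text{ odd}.\end{cases}
\]
Short chords near a single contact lead to the polynomial $q_m(s,s')=(s^m-s'^m)/(s-s')$. For odd $m$ it is positive away from the origin. For even $m$ it vanishes only on $s'=-s$, where $\p_{s'}q_m=\frac m2s^{m-2}$.

\begin{lemma}\label{self}
Let $m\ge3$ and $\kappa=3/(m-1)$. There is $\gamma_m>0$ with the following property. Put $J_m(\xi)=\gamma_m(i\xi)^{-\kappa}$ for odd $m$, and $J_m(\xi)=\gamma_m|\xi|^{-\kappa}$ for even $m$. If $w$ is the Fourier transform of $\varphi\in C_0^\infty(\{\zeta_1\ne0\})$, then for $\la\ge1$,
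\[
\iint_{\R^2}w(\la q_m,\la s^m)\,|s-s'|\,ds\,ds'=\la^{-\kappa}\int J_m(\zeta_1)\varphi(\zeta)\,d\zeta+O\big(\la^{-\kappa-1/(m-1)}\big).
\]
\end{lemma}
\begin{proof}
Let $R=|(s,s')|$. For $\eps,\delta\in[0,1]$, not both zero, set
\[
Y(\eps,\delta)=\iint e^{-\delta R^{m-1}}w(q_m,\eps s^m)\,|s-s'|\,ds\,ds' .
\]
By scaling, the left side in the lemma is $\la^{-\kappa}Y(\la^{-1/(m-1)},0)$. We claim that $Y$ extends continuously to $(0,0)$ and is uniformly Lipschitz in $\eps$.

The claim is clear for the part of the integral where $R\le2$ or $|q_m|\ge cR^{m-1}$. There remains, for even $m$, a narrow cone around $s'=-s$ with $R\ge1$, which we isolate by a smooth cut-off that is homogeneous of degree zero for $R\geq2$. Since $\zeta_1\ne0$ on $\supp\varphi$, we can write $w=\p_a^Nw_N$ with $w_N$ a Schwartz function. In the cone $|\p_{s'}q_m|\ge cR^{m-2}$. Integrating by parts $N$ times in $s'$ replaces $w$ by $w_N$, and replaces the other factors by a function that is continuous in $\delta$ and uniformly $O(R^{1-N(m-1)})$. A derivative in $\eps$ costs a factor $R^m$. For large $N$ the claim follows by dominated convergence.

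It remains to compute $Y(0,0)$. In polar coordinates,
\[
Y(0,\delta)=\frac{\Gamma(\kappa)}{m-1}\int\varphi(\zeta)\int_{\mathbb S^1}|\omega_1-\omega_2|\,\big(\delta+i\zeta_1q_m(\omega)\big)^{-\kappa}d\omega\,d\zeta .
\]
For odd $m$ we let $\delta\to0$ directly, and find
\begin{equation}\label{gamma}
\gamma_m=\frac{\Gamma(\kappa)}{m-1}\int_{\mathbb S^1}|\omega_1-\omega_2|\,|q_m(\omega)|^{-\kappa}d\omega .
\end{equation}
For even $m$ the polynomial $q_m$ is odd, so the power may be replaced by its real part. If $m\ge6$, then $\kappa<1$. Dominated convergence shows that $\gamma_m$ is the right side of \eqref{gamma} multiplied by $\cos(\pi\kappa/2)>0$. If $m=4$, the real part is the Poisson kernel $\delta/(\delta^2+\zeta_1^2q_4^2)$, and $q_4=\omega_1+\omega_2$ on the circle. This gives $\gamma_4=2\pi/3$.
\end{proof}

Set
\[
d_{ij}=\frac1{m_i}+\frac1{m_j}\quad(i\ne j),\qquad d_{ii}=\frac3{m_i-1},\qquad d=\min_{i,j}d_{ij}.
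\]
Then $d$ is the number $d(L)$ in \eqref{order}. As $L\in\mcl$, we have $d\le3/2$. In particular, $d_{ii}=d$ forces $m_i\ge3$. For $x\notin K$ and $\xi\ne0$ define
\begin{equation}\label{S}
\begin{split}
S_L(x,\xi)={}&\sum_{\substack{i<j\\ d_{ij}=d}}\frac{W_{ij}\,|x_i-x_j|}{(x-x_i)(x-x_j)}\,
G_{m_i}\Big(c_i\xi\frac{x-x_j}{x_i-x_j}\Big)\,G_{m_j}\Big(c_j\xi\frac{x-x_i}{x_j-x_i}\Big)\\
&+\sum_{d_{ii}=d}\frac{W_{ii}}{2(x-x_i)^2}\,J_{m_i}\big(c_i\xi(x-x_i)\big).
\end{split}
\end{equation}
This function is positively homogeneous of degree $-d$ in $\xi$.

\begin{prop}\label{weak}
There is $\delta>0$, depending only on the $m_i$, such that for short $T_i$ and $\varphi\in C_0^\infty(\Omega)$,
\[
\int U_\la\varphi\,d\zeta=\la^{-d}\int\xi^{-2}S_L(x,\xi)\,\varphi\,d\zeta+O(\la^{-d-2\delta}),\qquad\la\ge2 .
\]
\end{prop}
\begin{proof}
On $T_i$ we use the smooth coordinate $s=t-x_i+O(|t-x_i|^2)$ in which $h=c_is^{m_i}$. On $T_i\times T_j$ let $R=|(s,s')|$, and define a model chord $Z^0=(a^0,b^0)$ and a model measure by
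\begin{align*}
b^0+a^0x_i&=c_is^{m_i},& b^0+a^0x_j&=c_js'^{m_j},& d\nu^0&=|x_i-x_j|\,ds\,ds'&&(i\ne j),\\
b^0+a^0x_i&=c_is^{m_i},& a^0&=c_iq_{m_i}(s,s'),& d\nu^0&=|s-s'|\,ds\,ds'&&(i=j).
\end{align*}
The true chord $Z=(a,b)$ satisfies $b+ax_i=c_is^{m_i}-a(t-x_i)$, and similarly at $t'$. When $i=j$ it also satisfies $a=a^0(s-s')/(t-t')$. In both cases we have
\begin{equation}\label{compare}
|Z-Z^0|\le CR|Z^0|,\qquad d\nu=(1+O(R))\,d\nu^0,\qquad R\le C|Z^0|^{1/\max(m_i,m_j)} .
\end{equation}
For the last bound with $i=j$, note that either $|s|\ge R/4$ or $|q_{m_i}|\ge cR^{m_i-1}$. Since the $T_i$ are short, $|Z-Z^0|\le|Z^0|/2$.

Next we estimate $\nu^0\{|Z^0|\le r\}$ for small $r$. For $i\ne j$ it is $O(r^{d_{ij}})$. For $i=j$ and $m=m_i$, polar coordinates and \eqref{compare} bound it by
\[
C\int_{\mathbb S^1}\min\Big\{\big(r/|q_m(\omega)|\big)^{3/(m-1)},\ r^{3/m}\Big\}\,d\omega .
\]
On the circle $q_m$ has no zeros for odd $m$ and simple zeros for even $m$. So this is $O(r^2)$ for $m=2$, $O(r|\ln r|)$ for $m=4$, and $O(r^{d_{ii}})$ otherwise. Summing over dyadic values of $|Z^0|$, we get
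\begin{equation}\label{mass}
\iint_{T_i\times T_j}\jp{\la Z^0}^{-3}d\nu^0\le C\la^{-\min(d_{ij},2)}\ln\la .
\end{equation}
Since $d<2$, the right side of \eqref{eqchord} and the contributions of the pairs with $d_{ij}>d$ are $O(\la^{-d-2\delta})$ for some $\delta>0$.

Now let $d_{ij}=d$. By \eqref{compare} and Proposition \ref{chord}(2),
\[
\Big|W\,w_{tt'}(\la Z)\frac{d\nu}{d\nu^0}-W_{ij}\,w_{x_ix_j}(\la Z^0)\Big|\le C|Z^0|^{1/m_1}\jp{\la Z^0}^{-4}\le C\la^{-1/m_1}\jp{\la Z^0}^{-3}.
\]
By \eqref{mass}, the integral of this is again an admissible error. We may extend the model integral to all $(s,s')\in\R^2$ at a cost $O(\la^{-\infty})$, because $|Z^0|\ge cR$ outside a neighborhood of the origin. Thus the pair $(i,j)$ contributes $W_{ij}\iint_{\R^2}w_{x_ix_j}(\la Z^0)\,d\nu^0$.

For $i\ne j$ we have
\[
Z^0\cdot\zeta=c_i\xi\frac{x-x_j}{x_i-x_j}\,s^{m_i}+c_j\xi\frac{x-x_i}{x_j-x_i}\,s'^{m_j},
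\]
and both coefficients are nonzero on $\Omega$. The Fourier transform of the image of $ds\,ds'$ under $Z^0$ is therefore the product of the two factors $G$ in \eqref{S}. By \eqref{w}, the pairs $(i,j)$ and $(j,i)$ together give the corresponding term of the first sum. For $i=j$ we have $Z^0\cdot\zeta=c_i\xi(x-x_i)q_{m_i}+c_i\xi s^{m_i}$. After a linear change of $\zeta$, Lemma \ref{self} gives the corresponding term of the second sum.
\end{proof}

The terms in \eqref{S} may have opposite signs, but they cannot cancel on an interval.

\begin{lemma}\label{nocancel}
Suppose that $W_{ij}\ne0$ for some pair with $d_{ij}=d$. Then $S_L(\cdot,\pm1)$ has only finitely many zeros in $\R\setminus K$.
\end{lemma}
\begin{proof}
Fix $\xi=\pm1$ and a component of $\R\setminus K$. There, each term of \eqref{S} is $W_{ij}$ times a nonzero constant times a branch of
\[
(x-x_i)^{-1-1/m_j}(x-x_j)^{-1-1/m_i}\quad(i<j)\qquad\text{or}\qquad(x-x_i)^{-2-3/(m_i-1)}\quad(m_i\ge3).
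\]
Continuation along loops in $\mathbb C\setminus K$ multiplies each of these functions by a character of the fundamental group. For a function of the first kind, the character is nontrivial around $x_i$ and $x_j$ and around no other point. For one of the second kind with $m_i\ne4$, it is nontrivial around $x_i$ only. So these characters are distinct and nontrivial. The remaining functions are the $(x-x_i)^{-3}$ with $m_i=4$. They have trivial character and different poles. Hence the whole family is linearly independent. It follows that on each component $S_L(\cdot,\pm1)$ is a nonzero algebraic function.
\end{proof}

We can now describe the streak on $L$. No assumption is made on the contacts of other lines.

\begin{theorem}\label{main0}
Assume (A1), and let $L=\{y=0\}\in\mcl$ have finite type. Microlocally near $N^*L$, away from the points of tangency,
\[
f_{MA}(x,y)=\frac1{4\pi^2}\int_{|\xi|\ge1}e^{iy\xi}\big(|\xi|^{-1}S_L(x,\xi)+\tilde S(x,\xi)\big)\,d\xi,
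\]
where $S_L$ is given by \eqref{S} and $\tilde S$ is a symbol of order $-1-d(L)-\delta$ for some $\delta>0$. In particular, $f_{MA}\in I^{-1-d(L)}(N^*L)$ there.

If (A2) also holds, the principal symbol vanishes over at most finitely many points of $L$. The order $-1-d(L)$ cannot be lowered on any segment of $L$, and $N^*L\subset\WF(f_{MA})$.
\end{theorem}
\begin{proof}
Fix a compact interval $I\subset\R\setminus K$. Choose $T$ disjoint from $I$, and then $\psi$ as in Lemma \ref{symbol}. Let $\varphi_0$ be a test function supported in the open cone $\{\xi(x,1):x\in I^\circ,\ \xi\neq0\}$, and put
\[
\Delta_\la(\zeta)=\varphi_0(\zeta)\big(U_\la(\zeta)-\la^{-d}\xi^{-2}S_L(x,\xi)\big)=\varphi_0(\zeta)\,\la^2\big(\hat u-\xi^{-2}S_L\big)(\la\zeta).
\]
By Lemma \ref{symbol}, $\Delta_\la$ is bounded in every Sobolev space as $\la\to\infty$. By Proposition \ref{weak}, it is $O(\la^{-d-2\delta})$ in $H^{-k}$ for some $k$. By interpolation it is $O(\la^{-d-\delta})$ in every Sobolev space. This says that $\hat u-\xi^{-2}S_L$ is a symbol of order $-2-d-\delta$ in the cone, and \eqref{slice} gives the first assertion. The second follows from Lemmas \ref{cov} and \ref{nocancel}, since wave front sets are closed.
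\end{proof}

We say that $\Sigma$ has \emph{finite type} if its curvature has no zero of infinite order. Real analytic boundaries have this property. The main result is the following.

\begin{theorem}\label{main1}
Assume (A1) and (A2), and let $\Sigma$ have finite type. Then $\mcl$ is finite and
\[
N^*\mcl\subset\WF(f_{MA})\subset N^*\mcl\cup N^*\Sigma .
\]
Away from $\Sigma$ we have
\[
f_{MA}\in\sum_{L\in\mcl}I^{-1-d(L)}(N^*L).
\]
Each of these orders is exact, and the principal symbols are those of Theorem \ref{main0}.
\end{theorem}
\begin{proof}
Let $L$ be any line. For small $z\ne0$, the line $L_z$ can be tangent to $\Sigma$ only near the points where $L$ is. Lemma \ref{field}(3) applies at each of these points, also when $L\notin\mcl$. As $b+ax_i=o(|a|)$ cannot hold for two values of $i$, we get $L_z\notin\mcl$. So $\mcl$ has no accumulation point in the compact set of lines that meet $\Sigma$, and it is finite. The inclusions follow from Lemma \ref{upper} and Theorem \ref{main0}.

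Let $p\notin\Sigma$. For the lines $L\in\mcl$ through $p$, choose cut-offs $\psi_L$ with small disjoint supports. By the proof of Theorem \ref{main0}, $B(\psi_LP_{MA})\in I^{-1-d(L)}(N^*L)$ near $p$. The remainder $B((1-\sum\psi_L)P_{MA})$ has no wave front set over $p$, by Lemma \ref{upper} and the identity $\WF(Bg)=\mathscr C(\WF(g))$.
\end{proof}

We close this section with three remarks.
\begin{enumerate}
\item For disjoint convex bodies of positive curvature, every common tangent carries a streak of order exactly $-2$, however many bodies it touches. The tangent at a simple inflection, if it has no other tangency, carries a streak of order exactly $-5/2$.

\item Apart from Lemma \ref{cov}, we used only that $F(0)=0$ and that $F$ is smooth with derivatives bounded on bounded sets. So the expansion in Theorem \ref{main0} holds for $P_{MA}=F(\mcr\chi_D)$ with any smooth $F:\R\to\R$ vanishing at $0$. Its lower bounds hold whenever $F''(\mcr\chi_D(L))\ne0$. This applies to the polynomial truncations of \cite{PUW}.

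\item Let $D=\{x^6+y^6<1\}$. Then $\mcl$ consists of the lines $x=\pm1$ and $y=\pm1$, each with $n=1$ and $m_1=6$. They carry streaks of order $-8/5$. The same is true for the truncations of \cite{PUW}, which have $F''(0)\ne0$. Yet every line meets $\p D$ at most twice, which is the definition of strict convexity given in \cite{PUW}. Thus strict convexity has to be read as positivity of the curvature in \cite[Theorem 4.7]{PUW}, and also in the statement of \cite{PCS} that one strictly convex body has no streaks. That is the convention of \cite{WZ,Wa}.
\end{enumerate}

\section{Metal regions with general smooth boundaries}\label{secinf}

Let $K_\infty\subset K$ be the compact set where $h$ vanishes to infinite order, and suppose that it is not empty. It may be an interval or a Cantor set. There is now no homogeneous model, but the sign of the weight $W$ still gives a lower bound. Define
\[
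M(\la)=\iint_{T\times T}\frac{d\nu}{1+\la|Z|},\qquad d\nu_\la=\frac{d\nu}{M(\la)(1+\la|Z|)} .
\]

\begin{lemma}\label{slow}
\begin{enumerate}
\item $\la^\delta M(\la)\to\infty$ as $\la\to\infty$, for every $\delta>0$.
\item For every neighborhood $O$ of $K_\infty$, the $\nu_\la$-measure of $\{t,t'\in O,\ |Z|\le\la^{-1/2}\}$ tends to $1$.
\item There is a sequence $\la_k\to\infty$ along which $\displaystyle\iint\frac{\la|Z|}{1+\la|Z|}\,d\nu_\la\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t,t'$ are within $r$ of a point of $K_\infty$, then $|Z|\le C_Nr^N$ for every $N$. These pairs have $\nu$-measure comparable to $r^3$. Taking $r=\la^{-1/N}$ gives $M(\la)\ge c_N\la^{-3/N}$.

(2) The set $|Z|>\la^{-1/2}$ contributes $O(\la^{-1/2})$ to $M(\la)$. On its complement, $|h(t)|$ and $|h(t')|$ are at most $C\la^{-1/2}$. We may take $O$ open. Then $h$ has finitely many zeros in $T\setminus O$, all of finite order. So the set of $t\in T\setminus O$ with $|h(t)|\le C\la^{-1/2}$ has measure $O(\la^{-\delta})$ for some $\delta>0$. Now use (1).

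(3) The integral equals $-\la M'(\la)/M(\la)$. If its lower limit were positive, $M$ would decay like a power of $\la$, contrary to (1).
\end{proof}

Call a line \emph{alternating} if there are $t_1<t_2<t_3$ in $K_\infty$ with $\iota(t_1)=-\iota(t_2)=\iota(t_3)$. Contacts of finite order play no role in this definition. Let $\mcl'$ be the set of lines in $\mcl$ that are not alternating.

\begin{theorem}\label{main2}
Assume (A1) and (A2). Then
\[
N^*\mcl'\setminus N^*\Sigma\subset\WF(f_{MA})\subset N^*\mcl\cup N^*\Sigma .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{upper} and Theorem \ref{main0}, we need only consider $L\in\mcl'$ with $K_\infty\ne\emptyset$. Let $x_0\notin K$ and choose $T$ so that $x_0\notin T$. After passing to a subsequence, the measures $-\iota(t)\iota(t')W\,\nu_{\la_k}$ converge weakly to a measure $\nu_\infty$. By Lemma \ref{slow}(2) and Proposition \ref{chord}(1), $\nu_\infty$ is positive, nonzero and supported in $K_\infty\times K_\infty$. Put
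\[
\Pi(x)=\iint\frac{\iota(t)\iota(t')}{(x-t)(x-t')}\,d\nu_\infty .
\]
This function is holomorphic in the connected set $\mathbb C\setminus K_\infty$. Since $L$ is not alternating, one of the compact sets $K_\infty\cap\{\iota=\pm1\}$ is empty or lies to the left of the other. So there is a real $x_*\notin K_\infty$ such that $\iota(t)(x_*-t)$ has one sign on $K_\infty$. Then $\Pi(x_*)>0$, and $\Pi$ does not vanish identically on any interval.

The functions \eqref{w} satisfy, uniformly in $t,t'$,
\[
\big|(1+|z|)\,w_{tt'}(z)-w_{tt'}(0)\big|\le\frac{C|z|}{1+|z|}.
\]
The right side of \eqref{eqchord} is $O(\la^{-1})$. By parts (1) and (3) of Lemma \ref{slow}, we therefore have
\begin{equation}\label{limit}
\frac1{M(\la_k)}\int U_{\la_k}\varphi\,d\zeta\longrightarrow-\int\frac{\Pi(x)}{2\xi^2}\,\varphi\,d\zeta\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}

Suppose that $(0,\zeta_0)\notin\WF(u)$, where $\zeta_0=\pm(x_0,1)$. Since $\int U_\la\varphi\,d\zeta=\la^2\int u(z)\hat\varphi(\la z)\,dz$, multiplying $u$ by a cut-off equal to $1$ near $0$ changes this integral by $O(\la^{-\infty})$. Hence it is $O(\la^{-\infty})$ for all $\varphi$ supported near $\zeta_0$. By \eqref{limit} and Lemma \ref{slow}(1), $\Pi$ then vanishes near $x_0$, a contradiction. The theorem follows from \eqref{corr}.
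\end{proof}

We do not know whether every alternating line carries a streak. Positivity of $\nu_\infty$ does not suffice: if $\nu_\infty=\sum_{i,j=1}^3|t_i-t_j|\,\delta_{(t_i,t_j)}$ and the signs alternate, then $\Pi\equiv0$. These lines do not affect the following characterization. By an \emph{oval} we mean a smooth simple closed curve whose curvature never vanishes.

\begin{cor}\label{free}
Assume (A1) and (A2). Then $f_{MA}$ is smooth on $\R^2\setminus\Sigma$ if and only if the components of $\Sigma$ are ovals that can be numbered so that each encloses the next.
\end{cor}
\begin{proof}
For nested ovals, a tangent to one of them crosses the outer ones transversally and misses the inner ones. So $\mcl$ is empty, and Lemma \ref{upper} applies.

Conversely, suppose that $f_{MA}$ is smooth off $\Sigma$. By Theorem \ref{main2}, $\mcl'$ is empty. Assume that we have found nested ovals $\Sigma_1,\dots,\Sigma_k\subset\Sigma$, $k\ge0$, which enclose the rest $\Sigma'$ of $\Sigma$, and that $\Sigma'\ne\emptyset$. Let $Q$ be the convex hull of $\Sigma'$ and let $L$ be a supporting line of $Q$. Then $L$ is tangent to $\Sigma'$ wherever it meets it, and it crosses $\Sigma_1,\dots,\Sigma_k$ transversally.

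The region outside $Q$ and inside $\Sigma_k$ (all of $\R^2\setminus Q$ if $k=0$) is connected and does not meet $\Sigma$. So it lies in $D$ or in the complement of $D$. Hence $\iota$ takes the same value at all points of tangency of $L$. Thus $L$ is not alternating, and therefore $L\notin\mcl$. This means that $L$ meets $\Sigma'$ at exactly one point, where the curvature is not zero. As $Q\cap L$ is the convex hull of $\Sigma'\cap L$, we conclude that $\p Q\subset\Sigma'$. So $\Sigma_{k+1}=\p Q$ is a component of $\Sigma$. It is an oval and encloses the remaining components. The corollary follows by induction.
\end{proof}

\appendix
\section{Conormal distributions and wave front sets}\label{app}

Our Fourier transform is $\hat u(\zeta)=\int e^{-iz\cdot\zeta}u(z)\,dz$. Complex powers are principal values, and conormal bundles do not contain the zero section.

A function $S(x,\xi)$ is a symbol of order $r$ if $|\p_x^j\p_\xi^kS|\le C_{jk}|\xi|^{r-k}$ for $|\xi|\ge1$, locally uniformly in $x$. For $L=\{y=0\}\subset\R^2$, the space $I^r(N^*L)$ consists of the distributions that are locally of the form $\int e^{iy\xi}S(x,\xi)\,d\xi$ modulo smooth functions, with $S$ of order $r$. The symbol is determined modulo symbols of order $-\infty$. See \cite[Section 18.2]{Ho}. This normalization of the order agrees with \cite{PUW}. A jump has order $-1$, and $|y|$ has order $-2$.

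We used two standard facts about wave front sets.
\begin{enumerate}
\item If $V$ is a smooth vector field and $V^ku\in L^2_{\rm loc}$ for all $k$, then $\WF(u)$ lies in the characteristic set of $V$. This is microlocal elliptic regularity \cite[Section 18.1]{Ho}.
\item Let $A$ be a Fourier integral operator associated with the graph of a homogeneous canonical transformation $\mathscr C$, and let $g$ be compactly supported. Then $\WF(Ag)\subset\mathscr C(\WF(g))$. Where $A$ is elliptic it has a microlocal parametrix, and equality holds \cite[Sections 25.2 and 25.3]{Ho}.
\end{enumerate}

\end{document}
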